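\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\nolinenumbers

\title{Tight approximation for metric {\em k}-edge-connectivity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight approximation for metric {\em k}-edge-connectivity}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{$k$-edge-connected subgraph, metric costs, graph factors, iterative relaxation}

\def\AA   {{\cal A}}
\def\LL   {{\cal L}}
\def\de   {\delta}
\def\la   {\lambda}
\def\eps  {\epsilon}
\def\empt {\emptyset}
\def\sem  {\setminus}
\def\subs {\subseteq}
\def\f    {\frac}
\def\opt  {{\sf opt}}
\def\kECSS  {{\sc $k$-ECSS}}
\def\kECSM  {{\sc $k$-ECSM}}
\def\MkECSS {{\sc Metric $k$-ECSS}}

\begin{document}

\maketitle

\begin{abstract}
In the {\sc Metric $k$-Edge-Connected Spanning Subgraph} ({\MkECSS}) problem,
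the input is a complete graph whose edge costs obey the triangle inequality,
and the goal is a cheapest {\em simple} $k$-edge-connected spanning subgraph.
Ratio $1+O(1/k)$ is known when parallel edges may be bought, and it is NP-hard to achieve
when the costs are arbitrary. For the metric problem and large $k$, the best published ratio is $2$.
We give a $(1+O(1/k))$-approximation algorithm, and show that for some $\eps>0$ and every $k \ge 2$,
ratio $1+\eps/k$ is NP-hard. Hence the approximation threshold is $1+\Theta(1/k)$.

The same ratio holds when the subgraph must be $b$-regular, for any $b \ge k$.
For $b=k$ and large $k$, this improves the ratio $2+1/k$ of Chan, Fung, Lau, and Yung [SICOMP 11].
Our algorithm builds on the iterative relaxation of Kumar and Swamy and of Nutov,
which discards the constraint of every cut that is nearly covered by integral edges.
\end{abstract}

\section{Introduction} \label{s:intro}

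Call a graph {\bf $k$-edge-connected} if it stays connected after the deletion of any $k-1$ edges.
Costs on a complete graph are {\bf metric} if they are nonnegative and satisfy the triangle inequality.
The subject of this paper is the problem below.

\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Metric $k$-Edge-Connected Spanning Subgraph} ({\MkECSS}) \\
{\em Input:} \ \ A complete graph on a set $V$ of $n$ nodes, metric costs $c$, and an integer $k<n$. \\
{\em Output:} A cheapest simple $k$-edge-connected graph on $V$.
\end{minipage}} \end{center}

Three neighbouring problems are well understood for large $k$.
With arbitrary costs we get {\kECSS}, which has ratio $2$ \cite{KV,J}
and is NP-hard to approximate within a constant $1+\eps$ that does not depend on $k$ \cite{P}.
With unit costs on an arbitrary graph, the threshold is $1+\Theta(1/k)$ \cite{GGTW}.
If an edge may be bought many times we get {\kECSM}, whose costs are metric without loss of generality.
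Pritchard \cite{P} conjectured ratio $1+O(1/k)$ for {\kECSM},
and Hershkowitz, Klein, and Zenklusen \cite{HKZ} proved this.
{\MkECSS} itself has ratio $3/2$ for $k=2$ \cite{FJ},
but for large $k$ we know of no published ratio below the general bound $2$.
We determine its threshold.

\begin{theorem} \label{t:main}
{\MkECSS} admits approximation ratio $1+O(1/k)$.
On the other hand, there is $\eps>0$ such that for every fixed $k \ge 2$,
it is NP-hard to approximate {\MkECSS} within $1+\eps/k$.
\end{theorem}

The algorithm also handles a degree requirement $b \ge k$.
Write $\de(S)$ for the set of edges that leave a node set $S$, and consider the relaxation
\begin{equation} \label{LP}
\begin{array}{lll}
\min        & c^T \cdot x        & \\
\mbox{s.t.} & x(\de(S)) \ge k    & \forall \empt \ne S \subset V \\
            & x(\de(v)) \ge b    & \forall v \in V \\
            & 0 \le x_e \le 1    & \mbox{for every edge } e
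\end{array}
\end{equation}
For $b=k$ this is the usual Cut-LP.

\begin{theorem} \label{t:alg}
Let $1000 \le k \le b<n$ and let $c$ be metric.
One can compute in polynomial time a simple $k$-edge-connected graph on $V$ of minimum degree at least $b$,
whose cost is at most $1+\f{5000}{k}$ times the optimal value of LP~(\ref{LP}).
If $bn$ is even, the graph can be required to be $b$-regular.
\end{theorem}

For $k<1000$ the algorithm of \cite{J} already has ratio $2 \le 1+5000/k$,
so Theorem~\ref{t:alg} implies the first part of Theorem~\ref{t:main}.
The constants are not optimized, and we improve nothing for small~$k$.

In the {\sc Metric $k$-Edge-Connected $b$-Factor} problem the output must in addition be $b$-regular;
the case $b=k=2$ is metric {\sc TSP}.
Chan, Fung, Lau, and Yung \cite{CFLY} obtained ratio $2+1/k$ for $b=k$.
Cornelissen et al.\ \cite{C+} obtained constant ratios for $b \ge 2\lceil k/2 \rceil$.
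None of these ratios tends to $1$.

\begin{corollary}
For $b \ge k \ge 1000$, {\sc Metric $k$-Edge-Connected $b$-Factor} admits approximation ratio $1+O(1/k)$.
\end{corollary}
\begin{proof}
If a solution exists then $b<n$, $bn$ is even, and the incidence vector of the solution is feasible for LP~(\ref{LP}).
Now apply Theorem~\ref{t:alg}.
\end{proof}

Let us explain what we take from earlier work and what has to be added.
Kumar and Swamy \cite{KS} and, independently, Nutov \cite{N} round the Cut-LP for even $k$
by discarding the constraint of {\em every} cut that has $k-2$ integral edges.
Their key observation is that the remaining tight constraints can still be uncrossed,
by a parity argument and one non-standard uncrossing step.
The result is a $(k-2)$-edge-connected graph of cost at most the LP value.
For {\kECSM} the lost units are recovered by scaling up the LP solution beforehand.

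Scaling is not available for simple graphs.
Take two clusters of $k+1$ nodes, with cost $0$ inside a cluster and cost $1$ across.
The optimum is $k$ for connectivity $k$, and $2(k+1)$ for connectivity $k+2$.
Buying the lost units afterwards can be expensive too.
If the two clusters have $k-1$ nodes each, then every node needs two edges to the other cluster,
and one missing edge at every node amounts to half of the optimum.

We show that such small isolated clusters are the only obstacle.
A node outside them can buy a missing edge for a constant times its LP cost divided by $k$.
Inside a cluster, an edge can be handed cheaply from one node to another,
so it is enough to preserve the {\em total} degree of the cluster up to an additive constant.
We therefore add one equation per cluster to the relaxation.
Such an equation involves many nodes, and in the counting argument it would compete with the cut constraints.
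To avoid this we contract the clusters before rounding,
and prove afterwards that the cuts lost by the contraction are large anyway.

We turn to other related work and to the sources of our remaining tools.
Ratio $1+O(1/\sqrt{k})$ for {\kECSM} was obtained in \cite{KKOZ}.
The ratio $1+10/k$ of \cite{HKZ} was lowered to $1+4/k$ in \cite{NC},
and then to $1+2/k$ for even $k$ and $1+3/k$ for odd $k$ in \cite{KS,N}.
Degree bounds with a constant additive error were incorporated in \cite{KS},
and our rounding lemma is a mild extension of that result.
The distances from a node to its nearest neighbours were used as a lower bound
for metric node-connectivity problems in \cite{KR,CV},
and our clustering is a form of filtering \cite{LV}.
Splitting off edges while keeping a graph simple goes back to \cite{BBM,CFLY}.
Raising the connectivity of a factor by exchanging edges along a tour is an idea of \cite{C+}.
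We prove the versions of these two operations that we need.
Our hardness proof adapts the reduction from tree augmentation in \cite{HKZ}.

Section~\ref{s:algo} presents the algorithm and derives Theorem~\ref{t:alg} from four lemmas,
which are proved in Sections \ref{s:round}, \ref{s:deg}, and \ref{s:conn}.
The lower bound is in Section~\ref{s:hard}, and we close with some remarks in Section~\ref{s:conc}.

\section{The Algorithm} \label{s:algo}

A {\bf cut} is a nonempty proper subset of the nodes.
A cut $X$ {\bf splits} a set $S$ if $S \cap X$ and $S \sem X$ are both nonempty.
For a graph or an edge set $H$, let $\de_H(S)$ be the set of its edges that leave $S$ and let $d_H(S)=|\de_H(S)|$.
Let $d_H(S,T)$ be the number of its edges between disjoint sets $S$ and $T$.
We use the following identities, which also hold with edge weights:
\begin{align}
d(X)+d(Y) & = d(X \cap Y)+d(X \cup Y)+2d(X \sem Y,Y \sem X) \label{e:sub} \\
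d(X)+d(Y) & = d(X \sem Y)+d(Y \sem X)+2d(X \cap Y,V \sem (X \cup Y)) \label{e:pos} \\
d(X)+d(Y) & = d(X \cup Y)+2d(X,Y) \qquad \mbox{if } X \cap Y=\empt \ . \label{e:dis}
\end{align}

Fix an optimal solution $x$ to LP~(\ref{LP}), and let $\tau=c^T x/k$.
It is well known that a minimum spanning tree costs at most $2\tau$,
since $\f{2}{k}x$ dominates a point of the spanning tree polytope; see \cite{GB}.
By shortcutting this tree we get three facts.
Every distance is at most $2\tau$.
Every node set of even size has a perfect matching of cost at most $2\tau$.
Every node set has a cyclic order (a {\bf tour}) of cost at most $4\tau$.

For a node $v$, let $r_v$ be the distance from $v$ to its $b$-th nearest other node, and let
\[
a_v=\f{1}{b}\sum_{u \ne v} c(uv)\,x_{uv} \ , \qquad N_v=\{u \in V: c(uv) \le 10a_v\} \ ,
\]
where $c(vv)=0$. Then $\sum_v a_v=2c^Tx/b \le 2\tau$.
The edges from $v$ to $V \sem N_v$ have total $x$-value at most $0.1b$.
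So the edges from $v$ to $N_v$ have total $x$-value at least $0.9b$, and $|N_v|>0.9b$.

We say that $v$ is {\bf trapped} if $r_v>100a_v$ and $x(\de(v))<b+17$.
Partition the trapped nodes into {\bf groups} as follows.
Among the trapped nodes not yet assigned, pick a node $q$ with the largest $r_q$.
Form a group $Q$ from all unassigned trapped nodes within distance $0.8r_q$ of $q$, and repeat.
We call $q$ the {\bf center} of $Q$, and put $B_Q=\{w \in V:c(qw) \le 0.3r_q\}$.
A group is {\bf large} if it has at least $10$ nodes.

\begin{lemma} \label{l:groups}
The groups have the following properties.
\begin{enumerate}[(i)]
\item If $u,v$ lie in the same group then $c(uv) \le 10(a_u+a_v)$.
\item The sets $B_Q$ are pairwise disjoint, $|B_Q| \le b$, and $v \in N_v \subs B_Q$ for all $v \in Q$.
\item The sum of $r_q$ over all centers $q$ is at most $5\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
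Let $q$ be the center of $Q$. At most $b$ nodes, $q$ included, are at distance less than $r_q$ from $q$.
For $v \in Q$ we have $10a_v<0.1r_v \le 0.1r_q$, so $N_v$ consists of such nodes.
Each $N_v$ has more than $0.9b$ nodes, hence $N_u \cap N_v \ne \empt$ for $u,v \in Q$. This gives (i).
In particular $c(qv)<0.2r_q$, and thus $N_v \subs B_Q$. Clearly $|B_Q| \le b$.

Distinct centers satisfy $c(qq')>0.8\max\{r_q,r_{q'}\}$, so the sets $B_Q$ are disjoint.
If there are at least two centers, then a tour through them costs at least $0.8\sum_q r_q$, which gives (iii).
For a single center, $r_q \le 2\tau$.
\end{proof}

Our rounding lemma controls sets of edge-ends.
Every edge has two {\bf ends}, and both ends of a loop lie at the same node.
For a set $A$ of ends, let $x(A)$ be the sum, over the ends in $A$, of the $x$-value of the corresponding edge.
For an edge set $I$, let $A_I$ be the set of ends in $A$ whose edge is in $I$.

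\begin{lemma} \label{l:round}
Let $(U,E)$ be a multigraph with loops allowed and with edge costs $c$, let $k \ge 4$,
and let $x \in [0,1]^E$ satisfy $x(\de(S)) \ge k$ for every cut $S$.
Let $\AA$ be a family of sets of ends, such that the ends of each set lie at a single node
and no end belongs to more than three sets.
Then one can compute in polynomial time a set $I \subs E$ such that
$c(I) \le c^Tx$, the graph $(U,I)$ is $(k-3)$-edge-connected, and
$\big| |A_I|-x(A) \big| \le 17$ for all $A \in \AA$.
\end{lemma}

We apply Lemma~\ref{l:round} to the complete graph with every large group contracted,
keeping all loops and parallel edges. The family $\AA$ consists of the following sets:
\begin{itemize}
\item for every $v \in V$, the ends at $v$;
\item for every large group $Q$ and every $v \in Q$, the ends at $v$ of the edges from $v$ to $B_Q$;
\item for every large group $Q$, all ends at nodes of $Q$.
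\end{itemize}
After the contraction each of these sets lies at a single node, and every end is in at most three of them.

To {\bf transfer} an edge from $u$ to $v$ in a simple graph $H$ means to replace an edge $uw$ by $vw$,
where $w \ne v$ is adjacent to $u$ but not to $v$. Such a node $w$ exists whenever $d_H(u)>d_H(v)$.
A transfer keeps $H$ simple, changes only the degrees of $u$ and $v$, and adds at most $c(uv)$ to the cost.

\medskip

\begin{algorithm}[H]
\caption{A $(1+O(1/k))$-approximation for metric costs} \label{alg:main}
compute an optimal solution $x$ to LP (\ref{LP}), and the groups \\
apply Lemma~\ref{l:round} as described above, and let $H$ be the resulting graph on $V$ \\
{\bf while} some large group has nodes $u,v$ with $d_H(u)>\lfloor x(\de(u)) \rfloor$ and $d_H(v)<b$
{\bf do} transfer an edge from $u$ to $v$ \\
{\bf while} some node $v$ has $d_H(v)<b$ {\bf do} join $v$ to its nearest non-neighbour \\
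{\bf if} a $b$-regular graph is required {\bf then} apply Lemma~\ref{l:reg} with $\la$ the largest even integer that is at most $k-17$ \\
{\bf while} $H$ is not $k$-edge-connected {\bf do} apply Lemma~\ref{l:switch} \\
\Return{$H$}
\end{algorithm}

\medskip

The next three lemmas describe lines 2--6.

\begin{lemma} \label{l:deg}
After line 4, the graph $H$ is simple and $(k-17)$-edge-connected, has minimum degree at least $b$,
and costs at most $c^Tx+4505\tau$.
\end{lemma}

\begin{lemma} \label{l:reg}
Let $2 \le \la \le b$, where $\la$ and $bn$ are even.
Given a simple $\la$-edge-connected graph $H$ on $V$ of minimum degree at least $b$,
one can compute in polynomial time a simple $b$-regular $\la$-edge-connected graph of cost at most $c(H)+2\tau$.
\end{lemma}

\begin{lemma} \label{l:switch}
Let $6 \le \la<b$.
Given a simple graph $H$ on $V$ of minimum degree at least $b$ and edge-connectivity exactly $\la$,
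one can compute in polynomial time a simple $(\la+1)$-edge-connected graph
with the same degrees and of cost at most $c(H)+4\tau$.
\end{lemma}

Theorem~\ref{t:alg} follows from these lemmas.
After line 5 the graph is $(k-18)$-edge-connected, so line 6 applies Lemma~\ref{l:switch} at most $18$ times,
and the degrees no longer change.
The total cost is at most $c^Tx+(4505+2+72)\tau \le \left(1+\f{5000}{k}\right)c^Tx$.

\section{Integrality of extreme points (Lemma~\ref{l:round})} \label{s:round}

Let $\la=2\lfloor k/2 \rfloor$.
We keep a set $I$ of chosen edges and a set $F$ of undecided edges, starting from $I=\empt$ and $F=E$.
A cut $S$ is {\bf active} if $d_I(S) \le \la-3$, and {\bf dropped} otherwise.
A set $A \in \AA$ is {\bf active} if $|A_F| \ge 18$.
As long as $F \ne \empt$, we compute an optimal extreme point $y$ of
\begin{equation} \label{LPres}
\begin{array}{lll}
\min        & c^T \cdot y                       & \\
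\mbox{s.t.} & y(\de_F(S)) \ge \la-d_I(S)        & \mbox{for every active cut } S \\
            & y(A_F)=x(A)-|A_I|                 & \mbox{for every active } A \in \AA \\
            & 0 \le y_e \le 1                   & \forall e \in F
\end{array}
\end{equation}
Then we delete from $F$ the edges with $y_e=0$, and move to $I$ the edges with $y_e=1$.

\begin{lemma} \label{l:ext}
If $F \ne \empt$, then every extreme point of LP (\ref{LPres}) has a coordinate in $\{0,1\}$.
\end{lemma}

We first deduce Lemma~\ref{l:round}. By Lemma~\ref{l:ext} there are at most $|E|$ iterations.
The vector $x$ is feasible for the first LP.
A constraint that becomes inactive never returns, so the restriction of $y$ is feasible for the next LP.
Hence $c(I) \le c^Tx$ at the end.
No cut is active when $F=\empt$, and thus $(U,I)$ has edge-connectivity at least $\la-2 \ge k-3$.
The equation of a set $A$ holds up to the moment at which $|A_F| \le 17$ for the first time,
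and later each of these ends changes its value by at most $1$.

LP (\ref{LPres}) is solved by the ellipsoid method, with the separation procedure of \cite{N}.
Give capacity $1$ to the edges of $I$ and capacity $y_e$ to each $e \in F$.
A cut of capacity less than $\la-2$ is active and violated.
If there is none, then every violated cut is within a factor $\la/(\la-2) \le 2$ of the minimum,
and all such cuts can be listed in polynomial time \cite{NNI}.

\medskip

We now prove Lemma~\ref{l:ext}. Suppose that $y$ is an extreme point with $0<y_e<1$ for all $e \in F$.
Let $\psi(S)$ and $\psi(S,T)$ denote the capacities defined above,
and let $\chi_S$ be the incidence vector of $\de_F(S)$.
An active cut $S$ is {\bf tight} if $\psi(S)=\la$.
In that case $y(\de_F(S))$ is an integer and is at least $3$, so $d_F(S) \ge 4$.

Two cuts $X,Y$ {\bf cross} if their four {\bf corners}
\[
C_1=X \cap Y \qquad C_2=X \sem Y \qquad C_3=U \sem (X \cup Y) \qquad C_4=Y \sem X
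\]
are nonempty. The pairs $C_1,C_3$ and $C_2,C_4$ are {\bf opposite}, and the other pairs are {\bf adjacent}.
The next lemma is the uncrossing result of \cite{KS,N}. We include a proof for completeness.

\begin{lemma}[\cite{KS,N}] \label{l:uncross}
If tight cuts $X,Y$ cross, then some combination $\alpha\chi_X+\beta\chi_Y$ with $\alpha,\beta>0$
is a sum of vectors of tight corners.
\end{lemma}
\begin{proof}
Exchanging $X$ and $Y$, or complementing one of them, only permutes the corners. By (\ref{e:sub}),
\begin{equation} \label{e:corner}
\psi(C_1)+\psi(C_3)+2\psi(C_2,C_4)=2\la \ .
\end{equation}
Suppose that two opposite corners are active, say $C_1$ and $C_3$.
Then both are tight and $\psi(C_2,C_4)=0$, so $\chi_X+\chi_Y=\chi_{C_1}+\chi_{C_3}$.

Otherwise two adjacent corners are dropped, say $C_1$ and $C_2$.
The union of any two adjacent corners $C,C'$ is an active cut.
If both are dropped, then (\ref{e:dis}) gives $2d_I(C,C') \ge 2(\la-2)-(\la-3)=\la-1$.
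Since $\la$ is even, $d_I(C,C') \ge \la/2$.
In particular $C_3$ and $C_4$ are not both dropped, as otherwise $d_I(Y) \ge d_I(C_1,C_2)+d_I(C_3,C_4) \ge \la$.

If exactly one of them is dropped, we may assume that it is $C_4$.
Then $d_I(C_1) \ge d_I(C_1,C_2)+d_I(C_1,C_4) \ge \la$.
By (\ref{e:corner}), $C_3$ is tight, $\chi_{C_1}=0$, and $\psi(C_2,C_4)=0$. Hence $\chi_X+\chi_Y=\chi_{C_3}$.

If both are active, then $2\psi(C_3,C_4)=\psi(C_3)+\psi(C_4)-\psi(X) \ge \la$. Therefore
\[
\la=\psi(Y) \ge d_I(C_1,C_2)+\psi(C_3,C_4) \ge \la \ .
\]
Equality holds throughout. So $C_3,C_4$ are tight, and $\de_F(Y)$ is exactly the set of edges of $F$ between $C_3$ and $C_4$.
This gives $\chi_X+2\chi_Y=\chi_{C_3}+\chi_{C_4}$.
\end{proof}

Represent every cut by the side that avoids a fixed node, and take a maximal laminar family of tight cuts.
Its vectors span the vectors of all tight cuts, by the argument of Jain \cite{J}.
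Indeed, among the tight cuts outside the span choose $X$ that crosses the fewest members of the family.
By maximality it crosses some member $Y$.
By Lemma~\ref{l:uncross}, one of $X \cap Y$, $X \cup Y$, $X \sem Y$, $Y \sem X$ is tight and outside the span.
Each of these four sets crosses fewer members than $X$ does \cite[Lemma 23.15]{V}, a contradiction.

Let $\LL$ be a subfamily whose vectors form a basis of this span, and let $p$ be the number of active sets in $\AA$.
Since $y$ is an extreme point, $|F| \le |\LL|+p$.

View $\LL \cup \{U\}$ as a rooted tree, and let each node of the graph be owned by the smallest member that contains it.
For a member $S$, let $h(S)$ be its number of children.
Let $o(S)$ be the number of ends of edges of $F$ at the nodes it owns,
and let $p(S)$ be the number of active sets of $\AA$ at these nodes.
An end lies in at most three sets, so $o(S) \ge 18p(S)/3=6p(S)$. We claim that
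\[
o(S)+2h(S) \ge 4+2p(S) \ \ \mbox{ for } S \in \LL \ , \qquad o(U)+2h(U)>2p(U) \ .
\]
Both inequalities are clear for a member with $p(S) \ge 1$, so let $p(S)=0$.
For $S=U$ the left side is positive, because $F \ne \empt$. Now let $S \in \LL$.
If $h(S)=0$ then $o(S) \ge d_F(S) \ge 4$, and if $h(S) \ge 2$ there is nothing to prove.
If $S$ has a single child $S'$, then $\de_F(S)$ and $\de_F(S')$ are distinct and both have integral $y$-value.
So they differ in at least two edges. Each of these edges has an end in $S \sem S'$, and thus $o(S) \ge 2$.

Summing over all members gives $2|F|+2|\LL|>4|\LL|+2p$, contrary to $|F| \le |\LL|+p$.
This proves Lemma~\ref{l:ext}, and with it Lemma~\ref{l:round}.

\section{Restoring the degrees (Lemma~\ref{l:deg})} \label{s:deg}

By Lemmas \ref{l:groups} and \ref{l:round}, after line 2 the graph $H$ is simple, costs at most $c^Tx$,
and has the following properties.
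\begin{enumerate}[(a)]
\item Every cut that splits no large group has at least $k-3$ edges.
\item $|d_H(v)-x(\de(v))| \le 17$ for all $v \in V$.
\item Every node of a large group $Q$ has at least $0.9b-17$ neighbours in $B_Q$.
\item $\sum_{v \in Q} d_H(v) \ge \sum_{v \in Q} x(\de(v))-17$ for every large group $Q$.
\end{enumerate}
Let $t_v=\lfloor x(\de(v)) \rfloor \ge b$, and call $\max\{b-d_H(v),0\}$ the {\bf deficiency} of $v$.

\begin{lemma} \label{l:transfer}
Every node takes part in at most $17$ transfers, and line 3 adds at most $340\tau$ to the cost.
After line 3, every node has deficiency at most $17$, and every large group has total deficiency at most $17$.
\end{lemma}
\begin{proof}
A node that gives an edge keeps degree at least $t_v$, and a node that receives one keeps degree at most $b$.
So no node does both.
By (b), initially $b-17 \le d_H(v) \le t_v+17$, which bounds both the number of transfers at $v$ and its deficiency.
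By Lemma~\ref{l:groups}(i), the transfers cost at most $170\sum_v a_v \le 340\tau$.

For a large group $Q$, the sum $\sum_{v \in Q}(t_v-d_H(v))$ is at most $17$ by (d), and transfers do not change it.
When line 3 stops, either no node of $Q$ is deficient, or all terms of this sum are nonnegative.
In the second case each term is at least the deficiency of its node.
\end{proof}

Next we show that neither the contraction nor the transfers created a small cut.

\begin{lemma} \label{l:split}
After line 3, $H$ is $(k-17)$-edge-connected.
\end{lemma}
\begin{proof}
A transfer from $u$ to $v$ affects only cuts that separate $u$ from $v$, so (a) still holds.
It also preserves the number of neighbours that a node other than $u,v$ has in any set $B_Q$,
because $u$ and $v$ lie in the same one of these disjoint sets.
Hence a node of a large group $Q$ has at least $0.9b-34 \ge 0.86b$ neighbours in $B_Q$.
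Since this node is trapped, its degree is at most $b+34 \le 1.04b$.

Suppose that a minimum cut $X$ has fewer than $k-17$ edges. By (a), it splits a large group $Q$.
All degrees are at least $k-17$, so both sides of $X$ have at least two nodes.
Moving one node to the other side therefore gives another cut.
By the minimality of $X$, each node has at most half of its edges in $\de_H(X)$.

It follows that every node of $Q$ has at least $0.86b-0.52b=0.34b$ neighbours in $B_Q$ on its own side.
Both sides meet $Q$ and $|B_Q| \le b$, so each side contains at most $0.66b$ nodes of $B_Q$.
Then every node of $Q$ has at least $0.86b-0.66b=0.2b$ edges in $\de_H(X)$.
Thus $d_H(X) \ge \f{1}{2} \cdot 0.2b\,|Q| \ge b \ge k$, a contradiction.
\end{proof}

Line 4 only adds edges, so it remains to bound its cost.
A node $v$ of degree less than $b$ has a non-neighbour within distance $r_v$.
A node with $x(\de(v)) \ge b+17$ lies in no group, and by (b) it is not deficient.
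Any other node that is not trapped has $r_v \le 100a_v$,
so together these nodes pay at most $17 \cdot 100\sum_v a_v \le 3400\tau$.
A group with center $q$ has total deficiency at most $17$ if it is large, and at most $9 \cdot 17=153$ otherwise.
Its nodes satisfy $r_v \le r_q$, so by Lemma~\ref{l:groups}(iii) the groups pay at most $765\tau$.
Since $340+3400+765=4505$, Lemma~\ref{l:deg} follows.

\section{Regularity and connectivity (Lemmas \ref{l:reg} and \ref{l:switch})} \label{s:conn}

To {\bf split off} two edges $su,sw$ means to replace them by the edge $uw$.
This does not increase the cost.
It lowers by $2$ the size of each cut that avoids $s$ and contains both $u$ and $w$,
and it changes no other cut that avoids $s$.
Given $s$ and $\la$, call a cut $X$ {\bf dangerous} if $s \notin X$ and $d_H(X) \le \la+1$.
The following lemma is a variant of an argument of Lov\'asz \cite{Lov}; see also \cite{BBM,CFLY}.

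\begin{lemma} \label{l:off}
Let $H$ be a $\la$-edge-connected multigraph with $\la$ even, and let $su$ be an edge with $d_H(s) \ge \la+2$.
Assume that the only parallel edges at $s$, if any, are copies of $su$.
If $u$ lies in a dangerous cut, then $s$ has a neighbour $w \ne u$, not adjacent to $u$,
such that splitting off $su,sw$ keeps $H$ $\la$-edge-connected.
\end{lemma}
\begin{proof}
Let $X$ be a maximal dangerous cut that contains $u$.
If $u$ were adjacent to all neighbours of $s$ outside $X$, we would have $d_H(X) \ge d_H(s) \ge \la+2$.
So some neighbour $w \notin X$ of $s$ is not adjacent to $u$.

Suppose that a dangerous cut $Y$ contains $u$ and $w$.
By maximality, $X \sem Y \ne \empt$ and $d_H(X \cup Y) \ge \la+2$.
Now (\ref{e:sub}) forces $d_H(X)=d_H(Y)=\la+1$ and $d_H(X \cap Y)=\la$.
The edge $su$ joins $X \cap Y$ to $V \sem (X \cup Y)$, so (\ref{e:pos}) forces $d_H(X \sem Y)=\la$.
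By (\ref{e:dis}), applied to $X \cap Y$ and $X \sem Y$, the number $d_H(X)$ is even.
But $\la+1$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reg}]
We first make $d_H(v)-b$ even for all $v$.
Since $bn$ is even, this number is odd for an even number of nodes, and each of them has degree at least $b+1$.
Take a perfect matching of cost at most $2\tau$ on these nodes, and process its pairs $s,u$ one at a time.
\begin{itemize}
\item If $su \notin H$, add it.
\item If $su \in H$ and $H-su$ is $\la$-edge-connected, delete it.
\item Otherwise $su$ lies in a cut with $\la$ edges. Add a second copy of $su$.
Now $d_H(s) \ge \la+2$ and $u$ lies in a dangerous cut, so we can split off as in Lemma~\ref{l:off}.
\end{itemize}
In each case the graph is again simple and $\la$-edge-connected, and the cost grows by at most $c(su)$.
The degrees of $s$ and $u$ change by one, and all other degrees stay the same.

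Next, as long as some node $s$ has degree at least $b+2$, we do the following.
If a neighbour of $s$ lies in a dangerous cut, we apply Lemma~\ref{l:off}.
If not, then any two edges at $s$ can be split off without losing $\la$-edge-connectivity,
and we do so for two non-adjacent neighbours, if there are any.
In the remaining case, $s$ and its neighbours form a clique on at least $b+3$ nodes,
and we delete a triangle of this clique.
A cut that meets the triangle loses two edges, and it had at least $b+2$ edges because it splits the clique.

Each step keeps the graph simple and $\la$-edge-connected, preserves the parities of the degrees,
and keeps all degrees at least $b$.
It lowers the number of edges and does not raise the cost.
A suitable step can be found by trying all pairs of edges at $s$.
At the end the graph is $b$-regular.
\end{proof}

We turn to Lemma~\ref{l:switch}, and write $d$ for $d_H$. Since $H$ is simple, every cut $Y$ satisfies
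\begin{equation} \label{e:small}
d(Y) \ge |Y|\,(b+1-|Y|) \ .
\end{equation}
Let $S_1,\ldots,S_m$ be the inclusion-minimal cuts with exactly $\la$ edges;
they can be found by maximum flow computations.
Each side of a cut $X$ with $d(X)=\la$ contains one of them, so $m \ge 2$.
Moreover, such a cut $X$ splits no $S_i$.
Otherwise, by minimality, neither side of $X$ lies inside $S_i$.
Then $X$ crosses $S_i$, and (\ref{e:sub}) gives $d(X \cap S_i)=\la$, again contrary to minimality.
In particular, the sets $S_i$ are pairwise disjoint.

Fix $S=S_i$. For $\empt \ne Y \subset S$, both $Y$ and $S \sem Y$ have at least $\la+1$ leaving edges, so
\begin{equation} \label{e:inner}
2d(Y,S \sem Y)=d(Y)+d(S \sem Y)-\la \ge \la+2 \ .
\end{equation}
Call $Y$ {\bf narrow} if equality holds. In that case $S \sem Y$ is narrow too, $d(Y)=\la+1$,
and exactly $\la/2$ edges go from $Y$ to $V \sem S$.

\begin{lemma} \label{l:edge}
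There is an edge $uv$ inside $S$ such that $u$ has no neighbour outside $S$,
and no narrow set separates $u$ from $v$.
\end{lemma}
\begin{proof}
By (\ref{e:small}), $|S|>b>\la$. So some $u \in S$ has no neighbour outside $S$.
If no set is narrow, any edge at $u$ will do.

Otherwise let $Y$ be inclusion-minimal among the narrow sets with at least two nodes.
Since $d(Y)=\la+1 \le b$, inequality (\ref{e:small}) gives $|Y| \ge b>\la/2$.
Hence we can choose $u \in Y$ with no neighbour outside $S$.
This node has at least $b-(\la/2+1) \ge 3$ neighbours in $Y$.
A narrow singleton has $\la/2$ edges that leave $S$, so there are at most two narrow singletons, and $\{u\}$ is not one.
Choose a neighbour $v \in Y$ of $u$ such that $\{v\}$ is not narrow.

Suppose that a narrow set $W$ separates $u$ from $v$.
If $W$ also splits $S \sem Y$, then $W$ and $Y$ divide $S$ into four nonempty parts.
Each part has at least $\la+1$ leaving edges, but the total is at most $\la+2(\la+2)<4(\la+1)$.
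So $W$ does not split $S \sem Y$, and one of $W$ and $S \sem W$ is a proper subset of $Y$.
By the choice of $Y$ it is a singleton, namely $\{u\}$ or $\{v\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:switch}]
In each $S_i$ choose an edge $u_iv_i$ as in Lemma~\ref{l:edge}.
The condition on narrow sets is checked by a maximum flow computation in $H[S_i]$.
Number the sets so that $u_1,\ldots,u_m$ is a tour of cost at most $4\tau$.
Obtain $H'$ by replacing each $u_iv_i$ by $v_iu_{i+1}$, with indices modulo $m$.
The degrees do not change. The graph $H'$ is simple, since in $H$ the node $u_{i+1}$ has no neighbour outside $S_{i+1}$.
The cost grows by at most $\sum_i c(u_iu_{i+1}) \le 4\tau$.

Let $X$ be a cut. If $X$ splits $S_i$, then at least $(\la+1)/2$ edges of $H'$ inside $S_i$ cross $X$.
Indeed, if $X \cap S_i$ is narrow, then all of its $\la/2+1$ edges to $S_i \sem X$ remain.
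If it is not narrow, then by (\ref{e:inner}) there were at least $(\la+3)/2$ such edges, and at most one was removed.
So $d_{H'}(X) \ge \la+1$ if $X$ splits two of the sets.

If $X$ splits exactly one set, then $d(X) \ge \la+1$ and at most one removed edge crosses $X$.
The removed and the added edges together form a cycle, which crosses $X$ an even number of times.
Hence $d_{H'}(X) \ge d(X)$.

If $X$ splits none of the sets, then no removed edge crosses $X$.
If in addition $d(X)=\la$, then each side of $X$ contains some $S_i$, so an added edge crosses $X$.
\end{proof}

The proof of Theorem~\ref{t:alg} is now complete.

\section{A lower bound of $1+\Omega(1/k)$} \label{s:hard}

Here we prove the second part of Theorem~\ref{t:main}.
In {\sc Tree Augmentation} we are given a tree $T$ and a set of node pairs, called links.
A link covers the edges of the path of $T$ between its two nodes,
and the goal is to cover all edges of $T$ by the fewest links.
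There is $\eps_0>0$ such that ratio $1+\eps_0$ is NP-hard for this problem, even on trees of depth $2$ \cite{KKL,P}.
Take a feasible instance of this kind, with $m$ tree edges and optimum $\opt_T$.
At least half of the non-root nodes are leaves, and a link ends in at most two leaves, so $m \le 4\,\opt_T$.

Let $\Gamma$ be the graph obtained by subdividing every edge $e$ of $T$ with a new node $z_e$ and adding the links.
Replace each node of $T$ by a cluster of $k+1$ points, and each $z_e$ by a cluster of $k-1$ points.
The cost between two points is the distance in $\Gamma$ between their clusters.
(If positive costs are required, add a sufficiently small constant to all of them.)

\begin{lemma} \label{l:hard}
A cover of $T$ by $j$ links yields a solution to {\MkECSS} of cost at most $2(k-1)m+j$.
Conversely, from a solution of cost $2(k-1)m+j$ one can compute a cover by at most $j$ links.
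\end{lemma}
\begin{proof}
Given a cover, make each cluster a clique.
For every tree edge $e=uv$, join each point of $z_e$ to one point of $u$ and to one point of $v$.
Finally, add one edge for each chosen link. The cost is as claimed.

A cut that splits the cluster of a tree node has at least $k$ edges, so consider any other cut.
If it leaves the clusters of all tree nodes on one side, then the other side contains $i \ge 1$ points of some $z_e$,
and the cut has at least $i(k+1-i) \ge k$ edges.
Otherwise it separates the ends of some tree edges, and each of them contributes at least $k-1$.
Two such tree edges give $2(k-1) \ge k$. If there is only one, then a chosen link that covers it supplies one more edge.

Conversely, given a solution, route each of its edges along a shortest path of $\Gamma$.
The total load on the edges of $\Gamma$ equals the cost, and every cut of $\Gamma$ has load at least $k$.
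Each point of $z_e$ has at least two edges that leave its cluster,
so the two edges of $\Gamma$ at $z_e$ have total load at least $2(k-1)$.
Call $e$ heavy if this load is larger.
The number of heavy edges plus the number of links with positive load is at most $j$.

If $e$ is not heavy, then one of the two edges at $z_e$ has load at most $k-1$.
This edge and the links that cover $e$ form a cut of $\Gamma$, so one of these links has positive load.
Thus the links with positive load, together with one link for each heavy edge, cover $T$.
\end{proof}

By Lemma~\ref{l:hard}, the optimum of the {\MkECSS} instance is $2(k-1)m+\opt_T \le 8k\,\opt_T$.
A solution within $1+\eps/k$ of this value gives a cover by at most $(1+8\eps)\,\opt_T$ links.
Taking $\eps=\eps_0/8$ completes the proof of Theorem~\ref{t:main}.

\section{Concluding remarks} \label{s:conc}

The approximation threshold of {\MkECSS} is $1+\Theta(1/k)$, as for unit costs and for multigraphs,
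and the upper bound extends to $b$-regular subgraphs.
Our constant is large: the guarantee falls below $2$ only for $k>5000$.
It would be interesting to get close to the ratio $1+2/k$ that is known for {\kECSM} with $k$ even.
Our lower bound is proved only for the problem without degree requirements.

Lemma~\ref{l:round} holds for arbitrary costs; the triangle inequality is used only to repair its additive errors.
The repair relies on all nodes having the same degree requirement,
since this is what guarantees that a transfer is possible.
We do not know whether ratio $1+O(1/k)$ can be achieved when every node has its own prescribed degree $b_v \ge k$.

\end{document}
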